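# Smoothness of the annulus multiple-SLE partition function by Gaussian averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahangoshahi and Lawler proved that, for $\kappa\le4$, the partition function of $n$ SLE$_\kappa$ curves crossing an annulus is smooth in the modulus and the endpoints. Their proof rests on Hörmander's theorem. We give a proof that uses no theory of partial differential equations. The partition function has a mean value property at each of the $2n$ endpoints. Applying these in succession averages every endpoint against a Gaussian, and smoothness follows by differentiating the Gaussian.

## 1. Introduction

### The theorem

Fix $0<\kappa\le4$ and put $b=(6-\kappa)/(2\kappa)$ and $c=b(3\kappa-8)$. We use the flat annulus $A_r=S_r/2\pi\mathbb Z$, where $S_r=\{0<\operatorname{Im}z<r\}$.

Let $H_G(z,\zeta)$ be the boundary Poisson kernel of a domain $G$, normalized by $H_{\mathbb H}(x,y)=(x-y)^{-2}$. It is symmetric, conformally covariant and increasing in $G$. Let $m_G$ be the Brownian loop measure in $G$, and let $m_G(K,K')$ be the mass of loops meeting both $K$ and $K'$.

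For simply connected $D$, let $\mu_D^{z,\zeta}$ be $H_D(z,\zeta)^b$ times the law of chordal SLE$_\kappa$ from $z$ to $\zeta$. Call $D\subset A_r$ *admissible* if it is simply connected and agrees with $A_r$ near $z$ and $\zeta$. Following [L], $\mu_{A_r}^{z,\zeta}$ is defined as the measure on simple curves in $A_r$ from $z$ to $\zeta$ such that, for every admissible $D$,

$$
\mu_D^{z,\zeta}(d\gamma)=\mathbf 1\{\gamma\subset D\}\,e^{\frac c2 m_{A_r}(\gamma,\,A_r\setminus D)}\,\mu_{A_r}^{z,\zeta}(d\gamma).\tag{1}
$$

We omit the endpoints when they are clear.

Let $x=(r,u,w)$ with $r>0$ and $u,w\in\mathbb R^n$. Put $z_j=u_j$ and $z_{n+j}=w_j+ir$ for $1\le j\le n$. Let $\Omega$ be the open set of $x$ for which these $2n$ points are distinct modulo $2\pi$. The partition function of [JL1, Definition 1] is

$$
\Psi(x)=\int \mathbf 1\{\gamma_1,\dots,\gamma_n\text{ disjoint}\}\,
\exp\Big(\frac c2\int(\nu-1)^+\,dm_{A_r}\Big)\prod_{j=1}^n\mu_{A_r}^{z_j,z_{n+j}}(d\gamma_j),\tag{2}
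$$

where $\nu$ is the number of curves that a loop meets.

Countably many polygonal admissible domains suffice to contain all the curves in (1). They can be moved affinely with the parameters, so $\Psi:\Omega\to[0,\infty]$ is Borel.

**Theorem** ([JL1, Theorem 1]). *For every $0<\kappa\le4$ and $n\ge1$, the function $\Psi$ is finite and $C^\infty$ on $\Omega$.*

The map $z\mapsto e^{iz}$ shows that the partition function of the round annulus $\{e^{-r}<|z|<1\}$ is $e^{nbr}\Psi$. So this is the full statement of [JL1].

### Previous work

The case $n=1$ is due to Zhan [Z4] and Lawler [L]. Zhan [Z3] also constructed systems of $n$ crossing curves.

The proof for general $n$ in [JL1] starts from the case $n=1$. It finds the drift of annulus SLE by comparison with radial SLE, computes the variation of the Poisson kernel, and derives a degenerate PDE in the weak sense. It then verifies Hörmander's bracket condition and applies his hypoellipticity theorem [H].

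The hypoelliptic method for SLE goes back to Dubédat [D]; see also [PW]. Its most economical form known to me is the theorem of Karrila and Viitasaari [KV] that locally bounded martingale observables are smooth under the bracket condition. That result also relies on Hörmander's theorem.

Direct methods are available in special situations. In simply connected domains, [JL2] proves $C^2$ regularity for $\kappa<4$. In the annulus, [HLW] gives explicit theta-function partition functions for $\kappa=4$.

### What is new

The proof here has two new steps.

1. A locally bounded function with a mean value property in every spatial direction is smooth, by an elementary Gaussian argument (Lemma 1).
2. The function $\Psi$ has all $2n$ mean value properties as soon as it has one. This follows from the symmetry of the Poisson kernel (Lemma 2) and does not require reversibility of SLE.

These steps replace the weak PDE, the bracket computation and Hörmander's theorem.

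Like the hypoelliptic route, we also need one martingale identity and local boundedness. Both are known in substance. We prove them in Sections 4 and 5, so that nothing is assumed about annulus partition functions, even for $n=1$. Beyond calculus, stochastic calculus and basic chordal SLE, the only inputs are two classical formulas stated in Section 4.

Several ideas are borrowed. Using all endpoints together is a probabilistic counterpart of the remark in [FK] that the half-plane null-state equations sum to an elliptic equation. Regularity by approximation and interpolation is in the spirit of [BC]. Integrating out one curve comes from [KL]. The Itô calculation is that of [LSW], adapted to annuli in [Z3, L]. The comparison with the covering strip is from [L].

## 2. Mean value properties imply smoothness

In this section $\Omega$ is any open subset of $\mathbb R\times\mathbb R^N$, with points $x=(r,\mathbf x)$. Let $e_1,\dots,e_N$ be the coordinate vectors of the second factor.

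Say that $F$ has a *mean value property in direction $j$* if there are a smooth function $q_j$ and a smooth vector field $a_j$ on $\Omega$, with $r$-component $-1$, such that

$$
F(x)=\mathbb E\Big[e^{\int_0^\tau q_j(X_s)\,ds}F(X_\tau)\Big],
\qquad dX_s=\sqrt\kappa\,e_j\,dB_s+a_j(X_s)\,ds,\quad X_0=x .
$$

Here $B$ is a standard real Brownian motion. The identity is required for every $x\in\Omega$ and every $\tau$ that is the minimum of a constant and the exit time from an open ball containing $x$ with closure in $\Omega$.

**Lemma 1.** *A locally bounded Borel function $F$ with a mean value property in each direction $1,\dots,N$ is $C^\infty$.*

**Proof.** Fix closed balls $K\subset\operatorname{int}K'$ with $K'\subset\Omega$. Set $F=0$ outside $K'$. Modify $a_j$ and $q_j$ outside $K'$ so that they and all their derivatives are bounded on $\mathbb R^{1+N}$, keeping the $r$-component of $a_j$ equal to $-1$.

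*Step 1: compose the identities.* Starting from $x\in K$, run the $N$ diffusions one after another, each for a small time $t$. Let $Y$ be the final point and $M$ the product of the exponential weights.

If the motion is stopped on $\partial K'$, the mean value identities compose exactly. The drifts are bounded, so $\partial K'$ is reached with probability $O(e^{-\delta/t})$ for some $\delta>0$. Since $F$ and $M$ are bounded,

$$
F(x)=\mathbb E[MF(Y)]+O(e^{-\delta/t})\qquad\text{uniformly on }K.\tag{3}
$$

*Step 2: change variables.* Write the noise in the $j$th run as

$$
\sqrt\kappa\,B^j_{st}=s\theta_j+\sqrt{\kappa t}\,\omega_j(s),\qquad 0\le s\le1 .
$$

The $\omega_j$ are standard Brownian bridges. The vector $\theta$ is independent of them and has density $\varphi_t(\theta)=(2\pi\kappa t)^{-N/2}e^{-|\theta|^2/(2\kappa t)}$. For fixed $\omega$, the $j$th run solves the ordinary integral equation

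$$
Z(s)=Z(0)+\big(s\theta_j+\sqrt{\kappa t}\,\omega_j(s)\big)e_j+t\int_0^s a_j(Z(s'))\,ds' .
$$

Hence

$$
Y=(r-Nt,\ \mathbf x+\theta+tR),\qquad M=e^{tQ},
$$

where $R$ and $Q$ are smooth functions of $(x,\theta,\sqrt t)$. By Gronwall's inequality, each of their derivatives is bounded by a polynomial in $\|\omega\|_\infty$. Moreover, $\partial_\theta R$ is bounded by a constant independent of $\omega$.

For $t$ below a deterministic threshold we therefore have $\|t\,\partial_\theta R\|\le\frac12$. Then $\theta\mapsto\mathbf y=\mathbf x+\theta+tR$ is a diffeomorphism of $\mathbb R^N$. Let $\Theta$ be its inverse. By implicit differentiation, the derivatives of $\Theta$ of positive order in $(x,\mathbf y,\sqrt t)$ are also bounded by polynomials in $\|\omega\|_\infty$. Changing variables from $\theta$ to $\mathbf y$ gives

$$
\mathbb E[MF(Y)]=\int k(x,t,\mathbf y)\,F(r-Nt,\mathbf y)\,d\mathbf y,
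\qquad
k=\mathbb E_\omega\big[\varphi_t(\Theta)\det(\partial_{\mathbf y}\Theta)\,e^{tQ}\big],
$$

with $Q$ evaluated at $\theta=\Theta$. All moments of $\|\omega\|_\infty$ are finite. Thus $k$ is smooth, and each of its derivatives is uniformly bounded by a constant times a power of $1/t$.

*Step 3: average over $t$.* Let $\chi$ be a smooth probability density supported in $(1,2)$. Average the last integral against $\varepsilon^{-1}\chi(t/\varepsilon)\,dt$ and substitute $s=r-Nt$. The result is

$$
F_\varepsilon(x)=\frac1{N\varepsilon}\iint\chi\Big(\frac{r-s}{N\varepsilon}\Big)\,k\Big(x,\frac{r-s}N,\mathbf y\Big)\,F(s,\mathbf y)\,ds\,d\mathbf y .
$$

Now $x$ appears only in the smooth kernel. Together with (3), this gives, for every $l$ and some exponent $\alpha_l$,

$$
\|F_\varepsilon\|_{C^{2l}(K)}=O(\varepsilon^{-\alpha_l}),\qquad \sup_K|F-F_\varepsilon|=O(e^{-\delta/(2\varepsilon)}).
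$$

Apply the Landau–Kolmogorov inequality $\|g\|_{C^l(K)}^2\le C_l\|g\|_{C^0(K)}\|g\|_{C^{2l}(K)}$ to $g=F_\varepsilon-F_{\varepsilon/2}$. The resulting bounds are summable over dyadic $\varepsilon\to0$. Along this sequence, $F_\varepsilon$ therefore converges in every $C^l(K)$, and its limit is $F$. ∎

## 3. The endpoints are interchangeable

We return to the function (2). Until finiteness is proved, all identities between nonnegative integrals are understood in $[0,\infty]$.

**Lemma 2.** *The function $\Psi$ is invariant under relabelling the curves, and $\Psi(r,u,w)=\Psi(r,-w,-u)$.*

**Proof.** The first claim is clear from (2). For $n=1$, the second is invariance under translation by $-(u+w)$.

Let $n\ge2$. Fix all the curves except $\gamma_j$, and let $\Gamma$ be their union. Adding $\gamma_j$ increases $\int(\nu-1)^+dm_{A_r}$ by $m_{A_r}(\gamma_j,\Gamma)$. The components of $A_r\setminus\Gamma$ are simply connected. By (1), integrating over $\gamma_j$ therefore produces the factor

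$$
H_D(z_j,z_{n+j})^b,\tag{4}
$$

where $D$ is the component adjacent to both endpoints. The factor is $0$ if there is no such component.

Since $H_D$ is symmetric, replacing $\mu_{A_r}^{z_j,z_{n+j}}$ by $\mu_{A_r}^{z_{n+j},z_j}$ does not change (2). This holds whatever the orientations of the other curves, so we can make the replacement for each $j$ in turn. Now apply the automorphism $z\mapsto ir-z$ of $A_r$, whose derivative has modulus one. ∎

## 4. The mean value property at one endpoint

### Two classical formulas

**The annulus Loewner equation** [Z1, Z2]. Let

$$
v_r(z)=\lim_{J\to\infty}\sum_{|k|\le J}\cot\frac{z-2ikr}2=\frac2z+\rho(r)z+O(z^3).
$$

This function is $2\pi$-periodic and is smooth in $(r,z)$ away from its poles $2\pi\mathbb Z+2ir\mathbb Z$. It is real on $\mathbb R$ and has imaginary part $-1$ on $\mathbb R+ir$.

A simple curve $\gamma$ crossing $A_r$ from $z_1\in\mathbb R$ can be parametrized by $t\in[0,r]$ so that, for $t<r$, there are conformal maps $h_t:A_r\setminus\gamma[0,t]\to A_{r-t}$ with

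$$
\partial_th_t(z)=v_{r-t}(h_t(z)-U_t),\qquad h_0(z)=z .\tag{5}
$$

Here $U_t=h_t(\gamma(t))$ is real and continuous. We also write $h_t$ for the lift to the strip. Conversely, for $\kappa\le4$, the driving function $U_t=z_1+\sqrt\kappa B_t$, $t<r$, almost surely generates a simple curve in $A_r$. We denote its law by $\mathbb P$.

**The bubble decomposition of the loop measure** [LW]. Suppose that $\gamma(0,t]$ lies in an admissible $D$, and put $D_s=h_s(D\setminus\gamma[0,s])$. Then

$$
m_{A_r}(\gamma[0,t],A_r\setminus D)=2\int_0^t\lim_{y\to U_s}\big(H_{A_{r-s}}-H_{D_s}\big)(U_s,y)\,ds.\tag{6}
$$

The limit is the mass of Brownian bubbles at $U_s$ in $A_{r-s}$ that leave $D_s$. In [LW] the decomposition is written in half-plane coordinates. To obtain (6), realize $A_r$ as $\mathbb H$ minus a disc and note that bubble mass and capacity scale by reciprocal factors under conformal maps.

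We also need some notation. With $p=\pi/(2r)$,

$$
H_{A_r}(0,y)=\sum_{k\in\mathbb Z}\frac{p^2}{\sinh^2(p(y+2\pi k))}=\frac1{y^2}+\lambda(r)+o(1)\qquad(y\to0),
$$

where

$$
\lambda(r)=\sigma(r)-\frac{p^2}3,\qquad \sigma(r)=\sum_{k\ne0}\frac{p^2}{\sinh^2(2\pi kp)} .
$$

Put $\beta=b\rho-c\lambda$, a smooth function of $r$, and $\Lambda_t=\exp\int_0^t\beta(r-s)\,ds$.

### Growing the first curve

Write $\zeta=z_{n+1}$ and $\mu=\mu_{A_r}^{z_1,\zeta}$.

**Lemma 3.** *Let $\tau<r$ be a stopping time. Under $\mu$, the joint distribution of $\gamma[0,\tau]$ and $\hat\gamma=h_\tau(\gamma[\tau,r])$ is*

$$
\Lambda_\tau\,h_\tau'(\zeta)^b\;\mathbb P(d\gamma[0,\tau])\;\mu_{A_{r-\tau}}^{U_\tau,h_\tau(\zeta)}(d\hat\gamma).\tag{7}
$$

**Proof.** It suffices to prove this on $\{\gamma\subset D\}$ for each admissible $D$. Let $T$ be the exit time from $D$, with $T=r$ if there is none. Choose a conformal map $f:D\to\mathbb H$ with $f(z_1)=0$ and $|f(z)|\sim|z-\zeta|^{-1}$ at $\zeta$.

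For $t<T$, let $g_t$ be the chordal Loewner map of $f(\gamma[0,t])$, and put $f_t=g_t\circ f\circ h_t^{-1}:D_t\to\mathbb H$. Covariance of the Poisson kernel gives

$$
h_t'(\zeta)\,H_{D_t}(U_t,h_t(\zeta))=f_t'(U_t).\tag{8}
$$

The curve $f(\gamma)$ has driving function $\xi_t=f_t(U_t)$, and its half-plane capacity grows at rate $2f_t'(U_t)^2$. So by (5),

$$
\partial_tf_t(z)=\frac{2f_t'(U_t)^2}{f_t(z)-f_t(U_t)}-f_t'(z)\,v_{r-t}(z-U_t).
$$

Expand at $z=U_t$. With all derivatives evaluated there,

$$
\partial_tf_t=-3f_t'',\qquad \partial_tf_t'=\frac{(f_t'')^2}{2f_t'}-\frac43f_t'''-\rho(r-t)f_t' .
$$

Let $\mathcal Sf=f'''/f'-\frac32(f''/f')^2$ be the Schwarzian derivative. Under $\mathbb P$, Itô's formula gives $d\xi_t=f_t'\,dU_t-\kappa bf_t''\,dt$ and

$$
\frac{d(f_t')^b}{(f_t')^b}=b\frac{f_t''}{f_t'}\,dU_t+\Big(\frac c6\,\mathcal Sf_t-b\rho(r-t)\Big)dt.\tag{9}
$$

Let $m_t$ denote the left side of (6). Since $H_{D_t}(U_t,y)=(y-U_t)^{-2}+\frac16\mathcal Sf_t+o(1)$, we have $\partial_tm_t=2\lambda(r-t)-\frac13\mathcal Sf_t$. Hence

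$$
L_t=\Lambda_t\,e^{cm_t/2}\,f_t'(U_t)^b
$$

is a local martingale, with $L_0=H_D(z_1,\zeta)^b$.

Weighting by $L_t/L_0$ gives $U$ the drift $\kappa bf_t''/f_t'$, which cancels the drift of $\xi$. The weighted curve is therefore chordal SLE$_\kappa$ in $D$. Apply this at localizing times increasing to $T$. Chordal SLE in $D$ has $T=r>\tau$, so the $\mu_D$-distribution of $\gamma[0,\tau]$ is $\mathbf 1\{\tau<T\}L_\tau\,\mathbb P$. The domain Markov property in $D$ and (8) now give

$$
\mu_D(d\gamma)=\mathbf 1\{\tau<T\}\,\Lambda_\tau\,h_\tau'(\zeta)^b\,e^{cm_\tau/2}\;\mathbb P(d\gamma[0,\tau])\;\mu_{D_\tau}(d\hat\gamma).
$$

Substitute (1) for both $\mu_D$ and $\mu_{D_\tau}$. Sorting loops by whether they meet $\gamma[0,\tau]$ gives

$$
m_{A_r}(\gamma,A_r\setminus D)=m_\tau+m_{A_{r-\tau}}(\hat\gamma,A_{r-\tau}\setminus D_\tau).
$$

So the loop terms cancel, leaving (7) on $\{\gamma\subset D\}$. ∎

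**Corollary 4.** *The function $\Psi$ has a mean value property in each of the $2n$ directions.*

**Proof.** In (2), the loops meeting $\gamma_1$ contribute $\sum_{j\ge2}m_{A_r}(\gamma_j,\gamma_1)$ to the loop integral. By (1), this contribution and the avoidance of $\gamma_1$ turn each remaining $\mu_{A_r}$ into $\mu_{A_r\setminus\gamma_1}$. Thus

$$
\Psi(x)=\int \mathcal Z(A_r\setminus\gamma_1)\,\mu(d\gamma_1),
$$

where $\mathcal Z(G)$ is the integral (2) for the other $n-1$ curves in $G$, and $\mathcal Z=1$ if $n=1$.

By its definition, $\mathcal Z$ is conformally covariant with weight $b$ at each of its endpoints. Applying $h_\tau$ and Lemma 3 gives

$$
\Psi(x)=\mathbb E[M_\tau\Psi(X_\tau)],
$$

where

$$
M_t=\Lambda_t\prod_{j=2}^{2n}h_t'(z_j)^b,\qquad
X_t=\big(r-t,\,U_t,\,\operatorname{Re}h_t(z_2),\dots,\operatorname{Re}h_t(z_{2n})\big).
$$

By (5) and its $z$-derivative, this is a mean value property in direction $1$, with

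$$
a_1=\big(-1,\,0,\,\operatorname{Re}v_r(z_2-z_1),\dots,\operatorname{Re}v_r(z_{2n}-z_1)\big),\qquad
q_1=\beta(r)+b\sum_{j=2}^{2n}v_r'(z_j-z_1).
$$

Both are smooth on $\Omega$. The symmetries of Lemma 2 are linear isometries that preserve $r$, and for each $j$ a composition of them carries $e_1$ to $\pm e_j$. They transfer the property to every direction. ∎

## 5. Local boundedness

**Lemma 5.** *The function $\Psi$ is locally bounded on $\Omega$.*

**Proof.** For real $u,w$, define the continuous functions

$$
\Phi_0(r,u,w)=H_{S_r}(u,w+ir)^b=\Big(\frac p{\cosh(p(w-u))}\Big)^{2b},\qquad
\Phi(r,u,w)=\sum_{k\in\mathbb Z}\Phi_0(r,u,w+2\pi k).
$$

Every admissible $D$ lifts to the strip, so

$$
H_D(u,w+ir)^b\le\Phi(r,u,w).\tag{10}
$$

Integrating out curves one at a time by (4) and (10) reduces the lemma to the case $n=1$, which we now assume.

*A supermartingale.* Let $\mathcal L=\frac\kappa2\partial_u^2+a_1\cdot\nabla+q_1$. Under $\mathbb P$, the process $M_t\Phi_0(X_t)$ has drift $M_t\,\mathcal L\Phi_0(X_t)$.

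Define $f_t$ as in Lemma 3, but with $f:S_r\to\mathbb H$ and with $\gamma$ replaced by its lift from $u$. Formula (9) is a local calculation at the tip and still holds. The map $h_t$ removes all translates of the lift, whereas $g_t$ removes only one. So $f_t$ maps $S_{r-t}$ *into* $\mathbb H$, and (8) becomes the inequality

$$
M_t\Phi_0(X_t)\le\Lambda_t\,f_t'(U_t)^b,
$$

with equality at $t=0$.

Both sides are Itô processes with continuous coefficients. Their drifts at time $0$ therefore satisfy the same inequality: localize, take expectations and let $t\to0$. Since $f$ is a Möbius function of $e^{2pz}$, we have $\mathcal Sf=-2p^2$, and (9) gives

$$
\mathcal L\Phi_0\le\Big(\beta-b\rho-\frac{cp^2}3\Big)\Phi_0=-c\,\sigma(r)\,\Phi_0 .
$$

This holds at every starting point. Each term of $\sigma$ increases with $r$, so $e^{-|c|\sigma(r)t}M_t\Phi_0(X_t)$ is a positive supermartingale. Summing over the translates $w+2\pi k$ yields

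$$
\mathbb E[M_t\Phi(X_t)]\le e^{|c|r\sigma(r)}\,\Phi(x),\qquad t<r.\tag{11}
$$

*Letting $t\to r$.* Fix a small open half-disc $V\subset A_r$ centred at $\zeta$. Let $V_t$ be the component of $V\setminus\gamma[0,t]$ adjacent to $\zeta$, which is simply connected. If $h_t(V_t)$ is admissible for $U_t$ and $h_t(\zeta)$, let

$$
W_t=\frac{d\mu_{h_t(V_t)}}{d\mu_{A_{r-t}}}\big(h_t(\gamma[t,r])\big)
$$

be the density given by (1). Otherwise let $W_t=0$. By Lemma 3 and (10),

$$
\int W_t\,d\mu\le\mathbb E[M_t\Phi(X_t)].
$$

For each fixed curve and all $t$ close to $r$, we have $\gamma[t,r)\subset V$. Then $h_t(V_t)$ is admissible and contains the image of the rest of the curve, so

$$
|\log W_t|\le\tfrac{|c|}2\,m_{A_r}(\gamma[t,r],A_r\setminus V).
$$

This loop mass is finite because the two sets are a positive distance apart. It decreases to $0$ because every loop in $A_r$ stays away from $\zeta$. Hence $W_t\to1$, and Fatou's lemma with (11) gives $\Psi(x)\le e^{|c|r\sigma(r)}\Phi(x)$. ∎

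## 6. Proof of the theorem

The function $\Psi$ is Borel. It is locally bounded by Lemma 5 and has a mean value property in each of the $2n$ directions by Corollary 4. Lemma 1 with $N=2n$ shows that it is $C^\infty$ on $\Omega$. ∎

The annulus null-state equations now follow as a consequence. Applying Itô's formula to the mean value identities gives $\big(\frac\kappa2\partial_j^2+a_j\cdot\nabla+q_j\big)\Psi=0$ for $1\le j\le2n$.
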